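# Asymptotic enumeration of unlabelled $K_5$-minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of $K_5$-minor-free graphs with $n$ vertices, counted up to isomorphism, is asymptotic to $\kappa n^{-7/2}\rho^{-n}$. Formulas of the same shape hold for $K_{3,3}$-minor-free graphs, and for the extensions of these two classes and of planar graphs by any fixed number of apex vertices. The proof replaces cycle index equations by coefficient-wise inequalities, and combines a closed formula for maps with marked triangles with a renewal estimate.

## 1. Introduction

After counting labelled graphs without a $K_{3,3}$ minor, Gerke, Giménez, Noy and Weißl [9] turned to the other Kuratowski graph. They called the enumeration of graphs without a $K_5$ minor "a fascinating open problem that, if solved, will no doubt require new ideas and techniques".

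Their paper built on the enumeration of labelled planar graphs by Giménez and Noy [10]. Counting up to isomorphism is harder, and for a long time precise formulas were available for subcritical classes [6] but not for planar graphs. Stufler recently counted unlabelled cubic planar graphs [16], and then all unlabelled planar graphs [17].

Those two proofs rest on the Walsh index series of networks, and on the rigidity of 3-connected planar graphs given by Whitney's theorem. This rigidity is lost when only $K_5$ is excluded. Any number of pieces may be glued along the same three vertices and permuted, so even the 3-connected graphs can have huge automorphism groups. Moreover, 3-cuts may cross, and the planar parts of the decomposition carry distinguished triangles whose edges need not be present.

We solve the unlabelled problem.

**Theorem 1.1.** *There are constants $\kappa,\rho>0$ such that the number $g_n$ of unlabelled $K_5$-minor-free graphs with $n$ vertices satisfies*
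$$g_n\sim \kappa\, n^{-7/2}\rho^{-n}.$$

This is one case of a result on infinitely many minor-closed classes.

**Theorem 1.2.** *Let $\mathcal G$ be the class of $K_5$-minor-free graphs, of $K_{3,3}$-minor-free graphs, or of planar graphs, and let $\ell\ge0$. Consider the graphs that can be brought into $\mathcal G$ by deleting at most $\ell$ vertices. The number of such unlabelled graphs with $n$ vertices is asymptotic to $\kappa n^{-7/2}\rho^{-n}$, for constants $\kappa,\rho>0$ depending on $\mathcal G$ and $\ell$.*

The planar case with $\ell=0$ is due to Stufler [17] and receives a different proof here. To our knowledge all other cases are new. We characterise the constants but do not evaluate them numerically, and we do not treat arbitrary minor-closed classes.

We show that almost every connected graph in $\mathcal G$ consists of one large planar *core*, decorated along vertices, edges and triangles. We never write exact equations for the decorations. Ignoring their symmetries gives inequalities, and these suffice to locate the singularity and to bound the coefficients. The exact asymptotics come from the core alone, whose symmetries are broken by the decorations. No computer enumeration is needed.

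Several ingredients have predecessors. Counting through a large core goes back to work on maps [2]. The use of rough bounds to verify criticality, and of concentration to remove a root, follows [16]. Our formula for cores extends that of Mullin and Schellenberg [14], by the substitution method of Bouttier and Guitter [3].

### Organisation

Section 2 develops the decomposition into a core and its decorations. Section 3 counts the planar skeletons of cores. In Section 4 we show that the three classes are critical. Section 5 provides local estimates for coefficients, and Section 6 proves the theorems.

### Notation

Graphs are finite and simple. For a set $C$ of vertices, $\partial C$ is the set of its neighbours outside $C$. We write $f\preceq g$ for a coefficient-wise inequality, $\dot f=xf'(x)$, and
$$\operatorname{MSET}(f)=\exp\Big(\sum_{i\ge1}f(x^i)/i\Big).$$
For a counting series with $f(0)=0$ we have $\operatorname{MSET}(f)\preceq1/(1-f)$. The subscripts $a,z,t$ denote partial derivatives. Vectors are compared entry by entry.

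## 2. Cores and their decorations

Let $\mathcal G$ be one of the three classes, and fix an integer $q\ge1$. Each vertex carries one of $q$ colours, without any constraint, and isomorphisms preserve colours. Only Section 6.3 needs $q>1$.

Let $c_n$ and $g_n$ count the connected and the arbitrary unlabelled graphs in $\mathcal G$ with $n$ vertices. Let $\rho$ be the radius of convergence of $\sum c_nx^n$. Then $\rho>0$, since proper minor-closed classes contain at most exponentially many unlabelled graphs [1]. Also $\rho<1$, since $\mathcal G$ contains all trees.

Each class is closed under gluing along a vertex or an edge, and the $K_5$-minor-free class is closed under gluing along a triangle. We use two classical structure theorems.

* A 3-connected graph with no $K_{3,3}$ minor is planar or is $K_5$ [11].
* A 3-connected graph with no $K_5$ minor is planar, or is the Wagner graph $V_8$, or has three vertices whose deletion leaves at least three components. This goes back to Wagner [18] and Halin; see [12] for this form.

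The graph $V_8$ has 8 vertices, 12 edges and no triangle.

### 2.1. Bridges, networks and bundles

For $j\in\{1,2,3\}$, a *$j$-bridge* is a graph with $j$ ordered, uncoloured, pairwise non-adjacent *terminals* such that:

* the other vertices induce a non-empty connected graph in which each terminal has a neighbour;
* adding all edges between the terminals gives a graph in $\mathcal G$.

Its *size* is the number of non-terminal vertices. Let $L(x)$, $N(x)$ and $U(x)$ count 1-, 2- and 3-bridges by size, up to isomorphisms fixing each terminal. For planar and $K_{3,3}$-minor-free graphs we do not use 3-bridges, and we set $U=0$.

A *network* is a non-empty collection of 2-bridges and at most one edge, all on the same two terminals. A *bundle* is a collection of at least two 3-bridges on the same three terminals. Let $D(x)$ and $T(x)$ count networks and bundles. Let $V(x)$ count vertex-rooted connected graphs in $\mathcal G$, with the root included in the size. Then
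$$V=qx\operatorname{MSET}(L),\qquad 1+D=2\operatorname{MSET}(N),\qquad 1+U+T=\operatorname{MSET}(U).\tag{2.1}$$
A bridge is a connected graph with at most three distinguished vertices. Hence all these series converge for $|x|<\rho$. The radius of convergence of $V$ is exactly $\rho$.

### 2.2. Reduction to a core

Let $G\in\mathcal G$ be connected. A component $C$ of $G-X$ is *full* if $\partial C=X$. A set $X$ of one, two or three vertices is a *joint* if $G-X$ has at least $|X|$ full components. A joint of three vertices forces a $K_{3,3}$ minor.

If $X$ is a joint, every component $C$ of $G-X$ forms a bridge with terminals $\partial C$. Indeed, contracting $|X|-1$ other full components into distinct vertices of $X$ turns $X$ into a clique.

A non-empty vertex set $Z$ is *admissible* if, for every component $C$ of $G-Z$, the set $\partial C$ is a joint and is the neighbourhood of at least $|\partial C|-1$ components of $G-Z$. The *torso* of $Z$ is obtained from $G[Z]$ by making every such $\partial C$ a clique. It is a minor of $G$.

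The components with $\partial C=X$ form the *decoration* at $X$. If $|X|=1$ we include the vertex of $X$, and if $|X|=2$ we include the edge on $X$ when it is present. Thus decorations are rooted graphs, networks and bundles.

An admissible set is a *core* if its torso is 3-connected and planar, and every bundle sits on a triangular face.

**Lemma 2.1.** *Let $Z$ be admissible.*

1. *If $X\subseteq Z$ is a joint and $B$ is a component of $G-X$ that meets $Z$, then $Z\cap(X\cup B)$ is admissible.*
2. *If no joint contained in $Z$ separates two vertices of $Z$, then $Z$ is a core, or its torso is one of $K_1,K_2,K_3,K_5,V_8$.*

*Proof.* (1) The components outside the new set are of two kinds.

The first kind are the components $C\ne B$ of $G-X$. At least $|X|-1$ of them are full. If $\partial C\subsetneq X$, then $\partial C$ has at most two vertices. It is a joint, because $C$ is full for it, and so is the component of $G-\partial C$ that contains a full component of $G-X$.

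The second kind are the components $C$ of $G-Z$ inside $B$. For these $\partial C\not\subseteq X$, so every component of $G-Z$ with the same neighbourhood also lies in $B$.

(2) For $X\subseteq Z$, the components of the torso minus $X$ correspond to the components of $G-X$ that meet $Z$. A full component in the torso gives a full component in $G$. A minimal cut of the torso with at most two vertices would therefore be a joint separating $Z$. So the torso is $K_1$, $K_2$, $K_3$ or 3-connected.

Likewise, no three vertices split it into three or more components. By the structure theorems, a 3-connected torso is thus planar, $K_5$ or $V_8$. Finally, the terminals of a bundle form a non-separating triangle of the torso, and in a planar torso such a triangle bounds a face. ∎

A *skeleton* is a 3-connected planar graph in which some triangular faces are *marked* and some edges are *real*, such that every edge is real or lies on a marked face. The torso of a core is a skeleton: the real edges are those carrying a network, and the marked faces are those carrying a bundle.

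Every skeleton $M$ has the following standard property.

> (P) If $Y$ is a vertex, or the vertex set of an edge or of a triangular face, then $M-Y$ is connected and contains a neighbour of each vertex of $Y$.

Conversely, take a skeleton and delete its edges. Insert a rooted graph at each vertex, a network at each real edge, and a bundle at each marked face. The result lies in $\mathcal G$ by closure under gluing. By (P), the vertex set of the skeleton is a core of it. So graphs with a distinguished core are the same thing as decorated skeletons.

A *rooted skeleton* is a skeleton embedded in the oriented sphere, with a distinguished oriented real edge. If a skeleton has $m$ vertices, $e$ real edges and $f$ marked faces, we define
$$J(a,z,t)=\sum a^{m-2}z^{e-1}t^{f},\qquad I(a,z,t)=\sum a^{m-3}z^{e}t^{f-1}.$$
The first sum is over rooted skeletons. The second is over embedded skeletons with a distinguished oriented edge whose right-hand face is marked and has no real edge. Unmarking that face and making its edges real shows that
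$$az^2I\preceq J.\tag{2.2}$$
Rooted maps have no symmetries, so decorated rooted skeletons are counted by $V^2D\,J(V,D,T)$.

### 2.3. Uniqueness of large cores

**Lemma 2.2.** *Let $Z$ be a core with $|Z|\ge5$, and let $X$ be any joint of $G$. Then $Z\setminus X$ lies in a single component of $G-X$.*

*Proof.* Let $M$ be the torso. Obtain $M'$ from $M$ by deleting:

* the vertices in $X\cap Z$;
* each edge whose network has a non-terminal vertex in $X$;
* the three edges of each face whose bundle has at least two non-terminal vertices in $X$.

A bundle has at least two bridges. Hence the ends of every edge of $M'$ are connected in $G-X$.

Call vertices and edges *elements*. We have deleted either at most $|X|$ elements, or the edges of one triangular face $Y$ and at most $|X|-2$ further elements. If $|X|\le2$, then $M'$ is connected, by 3-connectivity and (P).

Let $|X|=3$. We claim that $M'$ has at most two components. If one of the deleted elements is an edge, delete it last and use the previous case. If three vertices are deleted, three components would give a $K_{3,3}$ minor in $M$.

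It remains to consider deleting the edges of $Y$ and a vertex $p$. As $M-p$ is connected, each component contains a vertex of $Y$. If there were three components, one would contain a further vertex, since $|Z|\ge5$. Then $p$ and one vertex of $Y$ would form a 2-cut of $M$. This proves the claim.

Consequently some full component of $G-X$ avoids $Z$. It lies in a component $C$ of $G-Z$, so $X\subseteq C\cup\partial C$. Everything deleted from $M$ then lies within the clique $\partial C$, and $M'$ is connected by (P). ∎

Suppose that $G$ has $n$ vertices. A core is *dominant* if all its decorations have size at most $n/100$. A joint $X$ is *balanced* if every component of $G-X$ has fewer than $0.99n$ vertices.

**Corollary 2.3.** *The graph $G$ has at most $n^4$ cores. For large $n$, it has at most one dominant core, and it has one if it has no balanced joint.*

*Proof.* Let $Z,Z'$ be cores with at least five vertices and $Z\not\subseteq Z'$. Choose a component $C$ of $G-Z'$ that meets $Z$. Lemma 2.2 gives $Z\subseteq C\cup\partial C$. Thus $|Z\cap Z'|\le3$, and the number of cores is at most $2\binom n4$.

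An admissible set with at most eight vertices has at most 92 decorations, whose sizes sum to $n$. So dominant cores have at least nine vertices. Suppose that $Z$ and $Z'$ above are both dominant. A component of $G-Z$ lies in $C$ unless it meets $\partial C$ or has all its neighbours in $\partial C$. These exceptions belong to at most ten decorations. Hence $n\le|C|+3+n/10\le0.11n+3$, which is false for large $n$.

Now suppose that no joint is balanced. Start with $Z$ equal to the whole vertex set, and apply Lemma 2.1(1) as long as some joint contained in $Z$ separates $Z$. Always take for $B$ the component with at least $0.99n$ vertices. By induction, all components of $G-Z$ have at most $n/100$ vertices, so $B$ does meet $Z$.

At the end, each decoration avoids the large component left by deleting its terminals. It therefore has size at most $n/100$. Hence $|Z|\ge9$, and $Z$ is a dominant core by Lemma 2.1(2). ∎

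### 2.4. Inequalities between generating series

Set
$$W=a^3z^9+24a^6z^{11},\qquad \Psi=az^2+at(1+z)^2+W+J.$$

**Proposition 2.4.** *We have*
$$L\preceq VD,\qquad N\preceq\Psi(V,D,T),\qquad U\preceq I(V,D,T).$$
*Moreover, $J(V,D,T)$ converges for $0\le x<\rho$.*

*Proof.* In a 1-bridge, choose a neighbour $p$ of the terminal. The bridge consists of a rooted graph at $p$ and a network between $p$ and the terminal.

For a 2- or 3-bridge, make the terminal set $Y$ a clique, and call the resulting graph $G$. Starting from the whole vertex set, apply Lemma 2.1(1) as long as some joint contained in $Z$ separates $Z$. Since $Y$ is a clique, we can always choose $B$ with $Y\subseteq X\cup B$.

We never reach $Z=Y$, because deleting a proper subset of $Y$ leaves $G$ connected. As $G-Y$ is connected and meets $Z$, no component of $G-Z$ has all its neighbours in $Y$.

For a 2-bridge, the final torso is a triangle with or without a bundle, or $K_5$, or $V_8$, or a skeleton. The torsos $K_5$ and $V_8$ carry no bundles. These cases give the terms of $\Psi$.

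For a 3-bridge, the torso has at least four vertices, contains a triangle and has no $K_5$ minor. So $Z$ is a core. The triangle $Y$ is non-separating and therefore bounds a face. Marking this face and declaring its edges non-real gives a skeleton counted by $I$.

Finally, Corollary 2.3 gives $[x^n]V^2DJ(V,D,T)\le2n^6c_n$. ∎

## 3. Enumeration of skeletons

### 3.1. A closed formula

Let $u,v$ be the power series in $z,t$, without constant term and with coefficients polynomial in $a$, that satisfy
$$u=z+av^2+taP^3Q^2,\qquad v=z+u^2+tP^2Q^3,\tag{3.1}$$
where $P=1+u$ and $Q=1+av$. Define
$$\Lambda=\frac{u+v-z}{P^2Q^2}-3t(aP+Q)=\frac{z+u^2+av^2}{P^2Q^2}-2t(aP+Q),\tag{3.2}$$
$$\begin{aligned}E&=2z(u+v)-uv+tP^2Q^2(1-auv)\\&=3z(u+v)-3uv+u^3+av^3+tP^3Q^3.\end{aligned}\tag{3.3}$$
In both definitions, the two expressions agree by (3.1).

**Proposition 3.1.** *We have*
$$J=\frac z{1+az}+\frac z{1+z}-z-\Lambda-2t-at(2+t)(1+z)^2$$
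*and*
$$(1+z)^3(I+t)=E-3z^2-z^3.$$

*Proof.* **Bipartite maps.** Consider plane maps with a proper black and white colouring, rooted at a black corner of the outer face. Black vertices have weight $a$. Inner faces have degree 2, 4 or 6, with weights $p_1,p_2,t$. Let $F_m$ count the maps of outer degree $2m$, and put $\Phi=\sum_{m\ge1}F_my^{-m}$.

Deleting the root edge gives Tutte's equation. It states that
$$\big((1-p_1)y-p_2y^2-ty^3\big)\Phi-(a+\Phi)(1+\Phi)\tag{3.4}$$
contains only positive powers of $y$. This determines the $F_m$ as power series in the face weights.

We use the standard one-cut parametrisation [7]. Put $S=aP+Q$ and $\Pi=aPQ$, and define $\xi$ by
$$y=\frac{(1+aP\xi)(1+Q\xi)}{\xi},\qquad \xi=y^{-1}+Sy^{-2}+(S^2+\Pi)y^{-3}+\cdots.$$
Let
$$\varphi(\xi)=a\xi-a^2(u+v-z)\xi^2-t\Pi^3\xi^3,\qquad \bar\varphi(\xi)=\varphi\big(1/(\Pi\xi)\big).$$
The substitution $\xi\mapsto1/(\Pi\xi)$ fixes $y$, so $\varphi+\bar\varphi$ and $\varphi\bar\varphi$ are polynomials in $y$.

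By (3.1), $\varphi(-1/Q)=-a$ and $\varphi(-1/(aP))=-1$. Hence $a+1+\varphi+\bar\varphi$ and $\varphi\bar\varphi-a$ vanish at $y=0$. We may therefore *define* $p_1,p_2$ by
$$a+1+\varphi+\bar\varphi=(1-p_1)y-p_2y^2-ty^3.$$
They are power series in $z,t$ without constant term, and the coefficient of $y^2$ gives $p_2=\Lambda$.

With $\varphi$ in place of $\Phi$, expression (3.4) equals $\varphi\bar\varphi-a$. Thus $\Phi=\varphi$ for these weights. Expanding in $1/y$ and using (3.1), we obtain
$$\begin{gathered}F_1=a,\qquad F_2=a+a^2+a^2z,\\ F_3=a+3a^2+a^3+3a^2(1+a)z+a^3E.\end{gathered}$$

**Removing short cycles.** Every map arises uniquely from a simple map by replacing each edge with a map of outer degree two. Since $F_1=a$, these replacements have total weight one. So $F_2$ and $F_3$ also count simple maps.

Call a simple map bounded by a 4-cycle a *patch*, and weight only its inner vertices. Removing the trees from $F_2$ shows that patches have total weight $z$. From $F_3$ we remove the trees, and the patches with a pendant edge outside. This shows that simple maps bounded by a 6-cycle have total weight $E$, again with only inner vertices weighted.

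A *diagonal* of a patch is a path of length two that joins opposite outer vertices through an inner vertex. Cutting along diagonals shows that the patches with no diagonal through a black vertex have weight $z/(1+az)$. For white vertices the corresponding weight is $z/(1+z)$. The two kinds of diagonal cannot occur together. So the patches without diagonals, other than the single quadrangle, have weight
$$\frac z{1+az}+\frac z{1+z}-z-\Lambda.\tag{3.5}$$

Suppose that two 4-cycles of a simple bipartite map have overlapping interiors, neither containing the other. They then share two opposite vertices, and the union of their interiors is a patch with a diagonal. Thus, in the maps counted by (3.5) or by $E$, the maximal 4-cycles other than the outer boundary have disjoint interiors.

Emptying these interiors is inverse to inserting arbitrary patches, as in [3, 14]. Consequently (3.5) and $E$ count the *irreducible* maps of their respective kinds, those in which every 4-cycle bounds a face of degree four. The weights are now $z$ per inner quadrangle and $t$ per inner hexagon.

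**Passing to skeletons.** Four irreducible patches consist of a 4-cycle with a pendant edge inside. Their total weight is $2t+2at$. In all the other irreducible maps, every face is bounded by a cycle.

In such a map, join the black vertices of each quadrangle by a real edge, and inscribe a marked triangle on the black vertices of each hexagon. Do this in the outer face too. Erase the white vertices and the old edges, and collapse the faces of degree two. By irreducibility, each collapsed class of parallel edges contains at most one real edge.

Consider a closed curve that meets the new graph only in one or two vertices. It can be pushed out of the marked triangles, and onto a closed walk of length at most four in the bipartite map, without crossing a black vertex. So it cannot have black vertices on both sides. The new graph is therefore a triangle or a skeleton.

Conversely, reversing the construction turns a skeleton into a simple bipartite map. By 3-connectivity, each of its 4-cycles has a side with no black vertex. That side contains no hexagon and at most one quadrangle. So the map is irreducible.

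It remains to subtract the triangles. In (3.5) they have one or two marked faces. Together with the two patches that have a black pendant vertex, they contribute $at(2+t)(1+z)^2$. The two patches with a white pendant vertex contribute $2t$. In $E$, triangles contribute $t(1+z)^3$ when the inner face is marked, and $3z^2+z^3$ otherwise. Skeletons contribute $(1+z)^3I$ to $E$, since each outer edge may be real or not. ∎

For $t=0$, the formula for $J$ is that of Mullin and Schellenberg.

By (3.1), the second expressions in (3.2) and (3.3) have vanishing partial derivatives with respect to $u$ and $v$. Hence
$$\begin{aligned}
\Lambda_a&=-\frac{v^2}{P^2Q^2}-2tP,&\Lambda_z&=\frac1{P^2Q^2},&\Lambda_t&=-2(aP+Q),\\
E_a&=v^3+3tvP^3Q^2,&E_z&=3(u+v),&E_t&=P^3Q^3.
\end{aligned}\tag{3.6}$$

### 3.2. Asymptotics

The series $u,v,J,I$ have nonnegative coefficients, and each power of $a$ comes with a polynomial in $z,t$. We now view them as series in $a$. Let $r(z,t)$ be the common radius of convergence of $u$ and $v$, and set
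$$\mathcal B=[1,9/8]\times[0,0.011].$$

**Lemma 3.2.** *For $(z,t)\in\mathcal B$ and $0\le a\le r(z,t)$, we have*
$$u\le1.8,\qquad v\le4.6,\qquad Q\le5/4,\qquad PQ\le3.2.$$

*Proof.* By monotone convergence we may assume $a<r$. Differentiating (3.1) gives $u_a>2avv_a$ and $v_a\ge2uu_a$. Thus $4auv<1$ and $Q\le1+1/(4u)$.

As long as $1\le u\le1.8$, this gives the bounds on $Q$ and $PQ$, and (3.1) gives the bound on $v$. At $u=1.8$ we would have $a<1/30$, and so
$$u\le\frac98+\frac{4.6}{7.2}+\frac{0.011\cdot2.8\cdot3.2^2}{30}<1.8.$$
Since $u=z$ at $a=0$, continuity shows that $u$ never reaches $1.8$. ∎

Write $J_k(z,t)=[a^k]J$. For planar and $K_{3,3}$-minor-free graphs we have $T=0$. In those cases we keep $t=0$ throughout, and omit the corresponding derivatives and vector entries.

**Proposition 3.3.** *Every point of $\mathcal B$ has a complex neighbourhood (within $t=0$ if the point has $t=0$) on which $r$ extends analytically and, uniformly,*
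$$J_k(z,t)=h(z,t)\,k^{-5/2}\,r(z,t)^{-k}\,\big(1+O(1/k)\big).$$
*The function $h$ is analytic, and at the given point $h>0$ and $r_z<0$.*

*Proof.* Take $u-z$ and $av$ as unknowns, and replace $v$ by $z+u^2+tP^2Q^3$. Then (3.1) expresses each unknown as $a$ times a nonlinear polynomial in the unknowns, with nonnegative coefficients and positive constant term. For $t>0$ the system is strongly connected. For $t=0$ it reduces to a single equation. All positive powers of $a$ occur in the solutions.

The Drmota–Lalley–Woods theorem with parameters [5, Thm. 2.33] therefore applies. Near $a=r$, both solutions have the form $f_0-f_1\sqrt{1-a/r}$, with $f_0,f_1,r$ analytic and $f_1>0$ at the given point. Away from $a=r$ they continue analytically, uniformly in the parameters, to a disc of radius larger than $|r|$.

By Lemma 3.2, the denominators $P$, $Q$ and $1+az$ do not vanish for $|a|\le r$. So $J$ has a square-root representation and a continuation as well. By (3.6), $J_a$ is bounded near $r$. Hence
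$$J=A_0+A_1(1-a/r)^{3/2}$$
with $A_0,A_1$ analytic.

The square-root coefficient of $J_z$ is thus $\frac32A_1r_z/r$. By (3.6) it equals that of $-(PQ)^{-2}$, which is nonzero. So $A_1\ne0$ and $r_z\ne0$. As $r$ is non-increasing, $r_z<0$. Uniform singularity analysis [8, Ch. VI and Lem. IX.2] completes the proof. ∎

## 4. The three classes are critical

### 4.1. A contracting matrix

Let $\mathbf F=(V,D,T)^\top$. Differentiate (2.1) and apply Proposition 2.4. This gives
$$\dot{\mathbf F}\preceq\mathbf e+\mathbf A(\mathbf F)\,\dot{\mathbf F},\tag{4.1}$$
where
$$\mathbf A(a,z,t)=\begin{pmatrix}az&a^2&0\\(1+z)\Psi_a&(1+z)\Psi_z&(1+z)\Psi_t\\(I+t)I_a&(I+t)I_z&(I+t)I_t\end{pmatrix}$$
and
$$\mathbf e=R(x)\,\big(V,\;1+D,\;1+I(\mathbf F)+T\big)^\top,\qquad R(x)=1+\sum_{i\ge2}(\dot L+\dot N+\dot U)(x^i).$$
The series $R$ has radius of convergence at least $\sqrt\rho>\rho$.

**Lemma 4.1.** *Let $(z,t)\in\mathcal B$, $0<a\le r(z,t)$ and $z\ge1+2a$. Then:*

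1. *$a\le0.04$ and $I\le0.096$;*
2. *$\Psi<1/17$ if $z=9/8$;*
3. *$\mathbf A\mathbf y\le0.9\,\mathbf y$ for $\mathbf y=(a,15,8)^\top$.*

*Proof.* (1) By (3.1), $a\le(u-z)/(z+u^2)^2$. If $a>0.04$, then $z>1.08$. But the maximum of $(u-1.08)/(1.08+u^2)^2$ is $0.0394\ldots$, attained at $u=1.657\ldots$. Hence $a\le0.04$.

Write $u-z=(1+z)s$, so that $0\le s\le0.4$. Substitute the equation for $v$ into the first expression in (3.3). Proposition 3.1 becomes
$$I=\frac z{1+z}s(1-s)-s^3+t\big(Q^2(1+s)^2(1-s-2sav)-1\big).$$
The maximum of $\frac9{17}s(1-s)-s^3$ for $s\ge0$ is $0.0847\ldots$. Also $Q^2(1+s)^2(1-s)\le\frac{25}{16}\cdot\frac{32}{27}<2$. So $I\le0.085+t\le0.096$.

(2) Proposition 3.1 gives
$$\Psi=\frac{a^2z^3}{1+az}+\frac z{1+z}-\Lambda-2t-at(1+t)(1+z)^2+W.\tag{4.2}$$
By (3.1) and (3.2),
$$\Lambda+2t=\frac u{PQ^2}-at(3P+2v).$$
Since $av\le(u-z)/(z+u^2)$, we have
$$\frac u{PQ^2}\ge\frac{(z+u^2)^2}{u(1+u)^3}.$$
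For $z=9/8$, the right side has minimum $0.4817\ldots$, attained at $u=1.718\ldots$. Therefore
$$\Psi\le a^2z^3+W+\frac9{17}-0.481+at(3P+2v-4)\le0.057<\frac1{17}.$$

(3) Combine (3.6), (4.2) and Lemma 3.2, and note that $av^2/P^2\le(u-1)/(1+u)^2\le1/8$. We obtain
$$\begin{aligned}
a\Psi_a&\le2a^2z^3+\tfrac18+2atP+aW_a\le0.134,\\
\Psi_z&\le3a^2z^2+\tfrac14-3.2^{-2}+W_z\le0.161,\\
\Psi_t&\le a(2P+2v-4)\le0.432.
\end{aligned}$$
Since $(1+z)^3\ge8$, we also have
$$aI_a\le\tfrac38v(u-z)\le1.38,\qquad I_z\le\tfrac38(u+v)\le2.4,\qquad I_t\le1.6^3-1\le3.1.$$
Now use $1+z\le2.125$ and $I+t\le0.107$. This yields $\mathbf A\mathbf y\le(0.65a,\,12.9,\,6.8)^\top\le0.9\,\mathbf y$. ∎

### 4.2. An equation for the growth constant

**Proposition 4.2.** *The point $\mathbf F(\rho)$ satisfies the assumptions of Lemma 4.1, the vector $\dot{\mathbf F}(\rho)$ is finite, and*
$$V(\rho)=r\big(D(\rho),T(\rho)\big).$$

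*Proof.* At $x=0$ we have $(D,T)=(1,0)$. Let $0<x<\rho$, and suppose that $(D,T)\in\mathcal B$. Propositions 2.4 and 3.3 give $V\le r(D,T)$. Also $D\ge1+2N\ge1+2V$. So Lemma 4.1 applies, and
$$T\le\frac{U^2}{1-U}\le\frac{0.096^2}{0.904}<0.011.$$
If $D=9/8$, then $N<1/17$ and $1+D\le2/(1-N)<17/8$, a contradiction.

By continuity, $(D,T)$ stays in $\mathcal B$ for all $x<\rho$. Letting $x\uparrow\rho$ proves the first assertion.

From now on let $\mathbf y=(V(\rho),15,8)^\top$. Then $\mathbf A(\mathbf F(x))\mathbf y\le0.9\,\mathbf y$ for $x\le\rho$. So (4.1) bounds $\dot{\mathbf F}(x)$ uniformly for $x<\rho$, and $\dot{\mathbf F}(\rho)$ is finite.

Suppose that $V(\rho)<r(D(\rho),T(\rho))$. Then $J$, and by (2.2) also $I$, converge near $\mathbf F(\rho)$. Choose $\mathbf F^*$ slightly larger than $\mathbf F(\rho)$ in each entry, with $I(\mathbf F^*)<\infty$ and $\mathbf A(\mathbf F^*)\mathbf y\le0.95\,\mathbf y$.

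Let $\mathbf F_m$ be the truncation of $\mathbf F$ at degree $m$. Inequality (4.1) remains true with $\mathbf F_m$ in place of $\mathbf F$. Fix $\rho<\rho'<\sqrt\rho$. For $x\in[\rho,\rho']$, as long as $\mathbf F_m(x)\le\mathbf F^*$, this inequality bounds $\dot{\mathbf F}_m(x)$ by a constant independent of $m$.

Since $\mathbf F_m(\rho)\le\mathbf F(\rho)$, there is an $x>\rho$ with $\mathbf F_m(x)\le\mathbf F^*$ for every $m$. Thus $V$ converges beyond $\rho$, a contradiction. ∎

## 5. Counting through local estimates

Write $\langle f\rangle_n=\rho^n[x^n]f$. Evaluate $h$, $r$ and the derivatives of $r$ at $(D(\rho),T(\rho))$, and set
$$\mu=\frac{\dot V(\rho)-r_z\dot D(\rho)-r_t\dot T(\rho)}{V(\rho)}>1,\qquad \nu=-\frac{D(\rho)\,r_z}{r}>0.$$

### 5.1. A renewal estimate

**Lemma 5.1.** *Let $H$ be a partial derivative of $J$ of order $d\ge0$, and put $H_k=[a^k]H$. Let $f$ be a series with nonnegative coefficients and $f(\rho)<\infty$. Let $w$ be smooth with compact support in $(0,\infty)$. Then*
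$$\sum_kw(k/m)\,k^{5/2-d}\,\big\langle f\,V^kH_k(D,T)\big\rangle_n\tag{5.1}$$
*is bounded uniformly in $m\ge1$ and $n\ge0$. If $H=J$ and $m=n\to\infty$, it converges to $f(\rho)\,h\,w(1/\mu)/\mu$.*

*Proof.* Use Cauchy's formula on the circle $x=\rho e^{i\theta}$, $|\theta|\le\pi$. The coefficients of $x$ and $x^2$ in $V$ are positive, so $|V(x)|\le V(\rho)e^{-c\theta^2}$ for some $c>0$.

Proposition 3.3 and Cauchy's estimates give, near $(D(\rho),T(\rho))$,
$$H_k(z,t)=\big(h_H(z,t)+O(1/k)\big)\,k^{d-5/2}\,r(z,t)^{-k}$$
with $h_H$ analytic. By Proposition 4.2 and nonnegativity of the coefficients, the range $|\theta|\ge\theta_0$ contributes an amount exponentially small in $m$, for any fixed $\theta_0>0$.

For small $\theta$ put $\lambda=V(x)/r(D(x),T(x))$. The inequality $|J_k(z,t)|\le J_k(|z|,|t|)$ implies $|r(D(x),T(x))|\ge V(\rho)$. Hence $|\lambda|\le e^{-c\theta^2}$, and the error terms $O(1/k)$ contribute $O(m^{-1/2})$ in total.

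Since $\dot{\mathbf F}(\rho)$ is finite, $\lambda=1+i\mu\theta+o(\theta)$. Summing by parts twice gives
$$\Big|\sum_kw(k/m)\lambda^k\Big|\le\frac{Cm}{(1+m|\theta|)^2}.$$
Its integral is bounded, which proves the first claim.

For the second, substitute $\theta=s/n$. By dominated convergence, (5.1) tends to
$$\frac{f(\rho)h}{2\pi}\int_{\mathbb R}e^{-is}\int_0^\infty w(y)e^{i\mu ys}\,dy\,ds.$$
Fourier inversion gives the stated value. ∎

### 5.2. Sizes of decorations

**Proposition 5.2.** *We have $\langle f\rangle_n=O(n^{-5/2})$ for each $f\in\{V,D,T,L,N,U\}$.*

*Proof.* Let $\beta_n$ be the least number such that $\langle\dot{\mathbf F}\rangle_m\le\beta_nm^{-3/2}\mathbf y$ for $1\le m\le n$. We show that the non-decreasing sequence $\beta_n$ is bounded.

Let $H$ be a partial derivative of $J$ of order at most three. Apply Lemma 5.1 with $w\ge\mathbf 1_{[1,2]}$, and sum over the powers of two $m\le n$. Since $V(0)=0$ and $H_0$ is a polynomial, this gives $\langle H(\mathbf F)\rangle_n=O(\sqrt n)$. By (2.2) and $x\preceq VD^2$, the same holds for the derivatives of $I$.

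Now use the chain rule:
$$n\langle H(\mathbf F)\rangle_n=\big\langle H_a(\mathbf F)\dot V+H_z(\mathbf F)\dot D+H_t(\mathbf F)\dot T\big\rangle_n.$$
As $\dot{\mathbf F}(\rho)$ is finite, derivatives of order at most two satisfy $\langle H(\mathbf F)\rangle_n=O(n^{-1/2})$. Apply the chain rule once more, splitting each convolution at $n/2$. For derivatives of order at most one we get
$$\langle H(\mathbf F)\rangle_n=O\big(n^{-3/2}+\beta_nn^{-2}\big).\tag{5.2}$$

The series $V,D,T,R$ obey the same bound. It is preserved under products of series that converge at $\rho$. So it holds for every entry of $\mathbf e$ and of $\mathbf A(\mathbf F)$.

Extract the $n$th coefficient in (4.1), and split the convolution according to whether the index in $\mathbf A(\mathbf F)$ is at most $n/100$. Lemma 4.1(3) and (5.2) give
$$\langle\dot{\mathbf F}\rangle_n\le\Big(0.9\cdot0.99^{-3/2}\beta_n+C+C\beta_nn^{-1/2}\Big)n^{-3/2}\,\mathbf y.$$
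For large $n$ the bracket is at most $0.95\beta_n+C$. Hence $\beta_n$ is bounded.

This settles $V,D,T$. The other cases follow from $xL\preceq V$, $N\preceq D$ and $xU\preceq T$. ∎

### 5.3. Two large summands

The next bound is a standard truncation estimate from the theory of heavy-tailed sums; see [4] for the general picture.

**Lemma 5.3.** *Let $A>0$ and $0<\delta<1$. Let $X_1,\dots,X_j$ be independent nonnegative integer variables with $\mathbb P(X_i=m)\le Am^{-5/2}$ for $m\ge1$. Uniformly for $j\le\delta n/(6A)$,*
$$\mathbb P\Big(\sum_iX_i=n,\ \max_iX_i\le(1-\delta)n\Big)=O(j^2n^{-4}).$$

*Proof.* Put $\eta=\delta/32$, $X_i'=X_i\mathbf 1_{\{X_i\le\eta n\}}$ and $s=\log n/(4\eta n)$. We have $\mathbb E X_i\le3A$ and $\mathbb E[(X_i')^2]=O(\sqrt n)$. Hence
$$\mathbb Ee^{sX_i'}\le1+3As+O(s^2n^{3/4}).$$
Markov's inequality gives
$$\mathbb P\Big(\sum_iX_i'\ge\delta n\Big)\le e^{-s\delta n/2+o(1)}=O(n^{-4}).$$
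On the rest of the event, two summands exceed $\eta n$. For a given pair, the first does so with probability $O(n^{-3/2})$. The second must then take a prescribed value larger than $\eta n$, which has probability $O(n^{-5/2})$. ∎

## 6. Connected, unconstrained and apex graphs

### 6.1. Connected graphs

**Theorem 6.1.** *We have*
$$c_n\sim\gamma\,n^{-7/2}\rho^{-n},\qquad\gamma=\frac{V(\rho)^2D(\rho)\,h\,\mu^{5/2}}{4\nu}.$$
*With probability tending to one, a uniform unlabelled connected graph in $\mathcal G$ with $n$ vertices has a dominant core with $(1/\mu+o(1))n$ vertices.*

*Proof.* Give an object with $n$ vertices the weight $\rho^n$.

**Balanced joints.** A graph with a joint $X$ is determined by $G[X]$ and a sequence of bridges, each attached to a non-empty subset of $X$. The choices for one term of the sequence are counted by at most $3L+3N+U$. At $\rho$ we have $L\le0.045$, $N\le(D-1)/2\le1/16$ and $U\le0.096$. So the total weight of sequences decays geometrically in their length.

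By Proposition 5.2 and Lemma 5.3, the $n$-vertex graphs with a balanced joint have total weight $O(n^{-4})$. By Corollary 2.3, it remains to count graphs together with a dominant core. Write $k+2$ for the number of vertices of the core.

The decorated rooted skeletons with a given $k$ have total weight $O(k^{-5/2})$, by Propositions 3.3 and 4.2. After normalising the weights, and given the rooted skeleton, its $O(k)$ decorations are independent. Their sizes satisfy the assumption of Lemma 5.3.

**Small cores.** For an upper bound we may count rooted skeletons. A core without real edges is first given one extra edge, which serves as the root. For small $\varepsilon>0$, Lemma 5.3 bounds the weight of dominant cores with $k\le\varepsilon n$ by
$$\sum_{k\le\varepsilon n}O\big(k^{-5/2}k^2n^{-4}\big)=O\big(\sqrt\varepsilon\,n^{-7/2}\big).\tag{6.1}$$

**Large cores.** Fix $0<\varepsilon<1/\mu$, and consider decorated rooted skeletons with $n$ vertices and $k>\varepsilon n$. We make three observations.

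(a) Those whose core is not dominant have weight $\sum_{k>\varepsilon n}O(k^{-5/2}\cdot k\cdot n^{-5/2})=O(n^{-3})$.

(b) Let $e$ be the number of real edges. For small $s$, Proposition 3.3 gives
$$\frac{J_k(D(\rho)\exp(s),T(\rho))}{J_k(D(\rho),T(\rho))}\le C\exp\big(k(\nu s+Cs^2)\big).$$
So for every $\eta>0$, those with $|e/k-\nu|>\eta$ have weight exponentially small in $n$.

(c) Those in which a non-trivial automorphism $\sigma$ of the skeleton extends to the whole graph also have exponentially small weight. We verify this as follows.

By Whitney's theorem there are $O(k)$ choices for $\sigma$, and $\sigma$ cannot fix a vertex together with all its neighbours. Call the vertices, real edges and marked faces *slots*. Every vertex is moved or lies on a moved edge. It therefore belongs to a slot that is moved, or to a marked face that is mapped to itself by a transposition. So at least $k/3$ slots are disturbed in one of these two ways.

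There is a $\vartheta<1$ such that no single decoration has probability above $\vartheta$. We may also assume that a bundle, even with its colours forgotten, is invariant under a given transposition with probability at most $\vartheta$. On an orbit of $m\ge2$ slots, the first decoration determines the others. Thus $\sigma$ extends with probability at most $\vartheta^{k/6}$, which proves (c).

Outside the exceptional set of (c), a graph with a core corresponds to exactly $4e$ decorated rooted skeletons. Indeed, there are $2e$ oriented real edges and two embeddings. By (a)–(c), the weight of graphs with a dominant core and $k>\varepsilon n$ is
$$(1+o(1))\sum_{k>\varepsilon n}\frac1{4\nu k}\big\langle V^{k+2}D\,J_k(D,T)\big\rangle_n+O(n^{-4}).$$

Only $k\le n$ contribute. Apply Lemma 5.1 with $f=V^2D$, to smooth upper and lower bounds for $y^{-7/2}\mathbf 1_{(\varepsilon,1]}(y)$ that agree with it near $1/\mu$. The displayed expression is then asymptotic to $\gamma n^{-7/2}$. Letting $\varepsilon\to0$ in (6.1) proves the formula for $c_n$.

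Taking test functions that vanish at $1/\mu$ proves the statement on the size of the core. ∎

### 6.2. Unconstrained graphs

An arbitrary graph in $\mathcal G$ is a multiset of connected ones. Put $\mathcal C(x)=\sum c_nx^n$. For a sequence with $c_n\sim\gamma n^{-7/2}\rho^{-n}$ and $0<\rho<1$, the results [15, Thm. 3.1 and Lem. 3.2] give
$$g_n\sim\operatorname{MSET}(\mathcal C)(\rho)\,c_n.\tag{6.2}$$
They also show that the largest component of a uniform multiset misses only a stochastically bounded number of vertices.

With $q=1$, this proves Theorem 1.1 and the case $\ell=0$ of Theorem 1.2.

### 6.3. Apex graphs

Let $\ell\ge1$ and $q=2^\ell$, and identify the colours with the subsets of $\{1,\dots,\ell\}$. Consider $n$-vertex graphs with an ordered list of $\ell$ *apex vertices* whose deletion leaves a graph in $\mathcal G$. Such an object consists of a graph on the apex vertices and a coloured graph in $\mathcal G$, the colour of a vertex recording its apex neighbours. Up to isomorphism there are $2^{\binom\ell2}g_{n-\ell}$ of them.

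Fix an excluded minor of $\mathcal G$, and let $H$ be obtained from it by deleting one vertex. Call a coloured graph *good* if both of the following hold.

1. It contains $\ell+1$ disjoint copies of $H$ all of whose vertices have the colour $\{1,\dots,\ell\}$.
2. It is not isomorphic to its image under any non-trivial permutation of $\{1,\dots,\ell\}$.

Almost all coloured graphs are good. By Theorem 6.1 and Section 6.2, we may assume that there is a unique largest component, with a dominant core of linear size. In the weighted model of Section 6.1 the vertex decorations are independent, and each contains a suitably coloured copy of $H$ with positive probability. So the first condition fails only with exponentially small weight.

An isomorphism violating the second condition preserves the dominant core, by Corollary 2.3. If it acts non-trivially on the core, the estimate in (c) applies. Otherwise the permutation fixes the colour of every core vertex, which again has exponentially small weight.

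The first condition makes the set of apex vertices unique, as in the labelled argument of Kurauskas and McDiarmid [13]. Indeed, a set of at most $\ell$ vertices misses one of the copies of $H$. If it also misses an apex vertex, its deletion leaves the excluded minor as a subgraph.

The second condition makes the $\ell!$ orderings of the apex vertices pairwise non-isomorphic. The remaining graphs are no more numerous than the objects whose coloured graph is not good. The number of unlabelled graphs is therefore asymptotic to
$$\frac{2^{\binom\ell2}}{\ell!}\,g_{n-\ell}.$$
Together with (6.2), this proves Theorem 1.2. ∎
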